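# Could any non-signaling theory reveal the path of an interfering photon?

Claude

*Autonomous unpublished manuscript*

Sica has proposed that the timing of a herald photon could identify the interferometer arm taken by its twin, while the phase in the empty arm still selects the exit port. The usual duality relations forbid this only if the path record results from a quantum measurement. That assumption is removed here. It is supposed only that a single photon has its quantum statistics when the record is ignored, and that signaling is impossible. It is proved, for any number of paths and any mixed state, that the record is then correlated with the path exactly as the outcome of some quantum measurement would be. If any fraction of each beam is split off, the same holds for the interference of the photons that the record selects. Two sharp bounds follow for the heralded interferometer, and they exclude both the proposed switching and the source that it requires.

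## I. Introduction

Light produces interference fringes, yet it is detected one count at a time. An old explanation is that a particle takes one path while a wave takes both. Sica [1] has proposed to test this picture with an unequal path interferometer fed by one photon of a down-converted pair. A grating is to lengthen the coherence of the photon without spoiling its synchronization with the other photon, the herald. A coincidence would then certify the short arm, and the question is whether the phase of the long arm can still steer the photon between two detectors.

In quantum mechanics, path distinguishability and fringe visibility obey $D^2+V^2\le1$ [2]. There are corresponding relations for error-free path identification [3], and a tight relation for any number of paths [4]. All of these assume that path information comes from a quantum measurement on a marker, which is the point that a particle-and-wave theory would dispute. Noncontextual models obey more restrictive relations [5], but such a theory need not be noncontextual.

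Two earlier lines of work appeal instead to the impossibility of signaling. The first derives from it the limits on state discrimination [6] and, recently, the description of all measurements by positive operators [7]. These arguments retain the textbook rule by which measuring one system prepares a state of another, and that state then fixes the statistics of the device under study. A device sensitive to something more, such as the actual position of a photon within its wave, falls outside their premises.

The second line uses chained Bell inequalities [8] and needs no such rule. Barrett, Kent, and Pironio [9] showed that a non-signaling outsider can know nothing about outcomes on a maximally entangled state. Colbeck and Renner [10] extended this to other pure states; see [11] for rigorous versions and their assumptions. A heralded photon by itself is in a mixed state, however, and an outsider can know a good deal about it. Including the herald to obtain a pure state would again assume quantum theory for the disputed measurement.

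The present paper determines exactly what a non-signaling outsider can know about the path of a photon in a mixed state. To my knowledge this has not been done before. Sec. II obtains $D^2+V^2\le1$ from Bell settings found for another purpose by Portmann, Branciard, and Gisin [12]. It also shows that such two-beam tests still allow more error-free path information than quantum mechanics does. Sec. III, which contains the main result, removes this excess for any number of beams. Sec. IV applies the result to the experiment of [1].

## II. Path information for two beams in a non-signaling theory

On each trial a source emits one photon into $d$ beams, each a single optical mode. It also produces a *tag* $e$ with finitely many possible values. The tag may be a herald time or the reading of any other instrument. No model of that instrument is assumed.

An *arrangement* is a finite network of beam splitters and phase shifters, with vacuum at unused inputs and a detector on every output. Such networks realize every unitary transfer matrix [13]. A detector is either a photon counter or an *analyzer*, which measures a chosen Pauli observable on the vacuum and one-photon states $|0\rangle,|1\rangle$ of its beam. An analyzer could transfer the excitation to a two-level atom and then measure the atom [14].

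A theory assigns to each arrangement a joint distribution of the tag and the detector outcomes. This may depend on the layout in any way consistent with two assumptions.

**(Q)** When the tag is ignored, the outcomes have the quantum distribution for one fixed $d\times d$ density matrix $\rho$.

**(NS)** Let two arrangements be identical up to a stage at which the beams are divided into two groups that exchange no further light. If they differ only in what is then done to the first group, the joint distribution of the tag and the outcomes in the second group is the same for both.

If (NS) failed, someone acting on the first group could send a message to someone holding the tag and the second group, with no light passing between them. Neither assumption forbids an empty wave to influence a photon that it meets. Light that is lost, or rejected by a filter, is represented by additional beams. By (NS) it is immaterial whether these are actually counted.

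Choose vectors $\eta_1,\dots,\eta_d$, spanning a space $K$, such that $\rho_{ik}=\langle\eta_k|\eta_i\rangle$. To output $j$ of a network with transfer matrix $U$ attach the vector

$$\xi_j=\sum_iU_{ji}\eta_i .\tag{1}$$

The output density matrix then has entries $\langle\xi_k|\xi_j\rangle$. The vectors are only a notation for $\rho$, and no physical system is assumed to carry them. With counters on all outputs, exactly one fires. Let $p(j,e)$ be the probability that counter $j$ fires and the tag is $e$.

For two outputs $j,k$ of any network, put $w=\|\xi_j\|^2+\|\xi_k\|^2$ and, if $w>0$, $V=2|\langle\xi_j|\xi_k\rangle|/w$. This $V$ is their fringe visibility when the tag is ignored. It will be shown that

$$\sum_e|p(j,e)-p(k,e)|\le w\sqrt{1-V^2}.\tag{2}$$

If there are no other beams, then $w=1$ and the left side is the distinguishability $D$, so Eq. (2) reads $D^2+V^2\le1$.

Keep counters on all other outputs, and let $\Omega$ be the event that none of them fires. On beam $j$ define $Z=|1\rangle\langle1|-|0\rangle\langle0|$ and $X=|0\rangle\langle1|+|1\rangle\langle0|$. On beam $k$ define $Z'=|0\rangle\langle0|-|1\rangle\langle1|$ and $X'=e^{i\chi}|0\rangle\langle1|+e^{-i\chi}|1\rangle\langle0|$. Given $\Omega$, and for suitable $\chi$, assumption (Q) yields $\langle ZZ'\rangle=1$, $\langle XX'\rangle=V$, and $\langle ZX'\rangle=\langle XZ'\rangle=0$.

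Suppose that $Z\cos\theta+X\sin\theta$ and $Z'\cos\theta'+X'\sin\theta'$ are measured. The probability that $\Omega$ occurs and the two outcomes differ is

$$\mu(\theta,\theta')=\frac w2\left(1-\cos\theta\cos\theta'-V\sin\theta\sin\theta'\right).\tag{3}$$

Take angles $0=\theta_0,\theta_1,\dots,\theta_{2N}=\pi$, using the even ones on beam $j$ and the odd ones on beam $k$. The setting $\theta_0$ is the photon counter, and $\theta_{2N}$ is the same counter with its outcomes relabeled.

Let $u_l(e)$ be the joint probability of $\Omega$, tag $e$, and outcome $+1$ at setting $\theta_l$. By (NS) it does not depend on the detector placed on the other beam. In particular, $u_0(e)=p(j,e)$ and $u_{2N}(e)=p(k,e)$. Consecutive settings can be used together, so $|u_l(e)-u_{l+1}(e)|$ is at most the joint probability of $\Omega$, tag $e$, and differing outcomes. Summing over $l$ and $e$ gives

$$\sum_e|p(j,e)-p(k,e)|\le I_N\equiv\sum_{l=0}^{2N-1}\mu(\theta_l,\theta_{l+1}).\tag{4}$$

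For $V=0$, Eq. (2) is trivial. For $V=1$, equally spaced angles give $I_N=wN[1-\cos(\pi/2N)]$, which tends to zero.

For $0<V<1$, put $s=\sqrt{1-V^2}$ and $\cosh\kappa=1/V$ with $\kappa>0$. Following [12], choose $\cos\theta_l=\tanh x_l$ and $\sin\theta_l=1/\cosh x_l$, where $x_l=(N-l)\kappa$ and $1\le l\le2N-1$. Each interior term is

$$\frac2w\,\mu(\theta_l,\theta_{l+1})=\frac{\cosh\kappa-V}{\cosh x_l\cosh x_{l+1}}=s\,(\tanh x_l-\tanh x_{l+1}).\tag{5}$$

These terms telescope. With $\tau=\tanh[(N-1)\kappa]$, each of the two end terms equals $w(1-\tau)/2$, so that

$$I_N=w\,(s\tau+1-\tau).\tag{6}$$

Letting $N\to\infty$ proves Eq. (2).

Equation (2) is weaker than the full quantum restriction, and no other choice of the two analyzers improves it. To see this, take just two beams of equal intensity. For analyzer directions $\mathbf a,\mathbf b$ on the Bloch sphere, with suitable axes, (Q) requires zero means and the correlation $a_zb_z+V(a_xb_x+a_yb_y)$.

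Let the tag be $e=\pm1$ with probability $s/2$ each, and $e=0$ otherwise. Given $e$, let the mean outcomes be $ea_z$ and $eb_z$, which is non-signaling. Two $\pm1$ variables with means $\alpha,\beta$ can have any correlation between $-1+|\alpha+\beta|$ and $1-|\alpha-\beta|$. The correlation averaged over $e$ can therefore be given any value between $-1+s|a_z+b_z|$ and $1-s|a_z-b_z|$. The quantum value lies in this range, because the Cauchy–Schwarz inequality gives

$$s|a_z\mp b_z|+Va_\perp b_\perp\le\sqrt{(a_z\mp b_z)^2+a_\perp^2b_\perp^2}=1\mp a_zb_z ,\tag{7}$$

where $a_\perp^2=1-a_z^2$ and $b_\perp^2=1-b_z^2$.

This tag names the path without error in a fraction $\sqrt{1-V^2}$ of the trials, whereas the quantum limit is $1-V$ [3]. At $V=0.6$ the two fractions are 0.8 and 0.4. To exclude such tags, the beams must be divided and recombined.

## III. General form of a non-signaling tag

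A *tap* is a beam splitter that diverts a fraction $\varepsilon$ of a beam, with $0<\varepsilon<1$. The main result is the following.

**Theorem.** *Assume (Q) and (NS), and choose any $\varepsilon$. There are operators $M_e\ge0$ on $K$, with $\sum_eM_e=1$, that have two properties. First, with counters placed directly on the source beams,*

$$p(i,e)=\langle\eta_i|M_e|\eta_i\rangle .\tag{8}$$

*Second, if each source beam is tapped and the transmitted beams enter any network, then every output of that network obeys*

$$p(j,e)=\langle\xi_j|M_e|\xi_j\rangle ,\tag{9}$$

*whatever is done separately with the diverted light. Conversely, every such family $\{M_e\}$ occurs in a theory satisfying (Q) and (NS).*

Thus the tag can do no more than divide $\rho$ into positive matrices $(\rho_e)_{ik}=\langle\eta_k|M_e|\eta_i\rangle$. The same $\rho_e$ governs both the path and the interference of the photons tagged $e$.

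The proof has five steps. The division into equal parts in the third step is familiar from [10,15]. The unitary freedom in the fourth is that of ensemble decompositions [16], and the linear extension in the fifth is of the kind used in Gleason-type theorems [17]. The first four steps serve to derive what Gleason-type and steering arguments assume, namely that $p(j,e)$ is determined by $\xi_j$. Throughout, $e$ is fixed.

*1. Processing a set of beams preserves their total probability.* Let a further network act on a set $S$ of outputs. By (NS), $p(j,e)$ is unchanged for $j\notin S$. By (Q), a counter descended from $S$ fires exactly when no counter outside $S$ does. The joint probability of that event and $e$ is also unchanged by (NS). Hence the sum of $p(j,e)$ over the descendants of $S$ equals the former sum over $S$.

*2. Two outputs of one network that have equal vectors have equal probabilities.* This is Eq. (2) with $V=1$. If the vectors vanish, both probabilities are zero by (Q).

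*3. A beam splitter divides $p(j,e)$ in proportion to intensity.* Let an output with vector $\xi$ and probability $p$ be divided into intensity fractions $t$ and $1-t$. Let $p_1$ be the probability for the first part.

Divide the first part further into $m=\lfloor tn\rfloor$ beams with vector $\xi/\sqrt n$ and one remainder. Divide the second into $m'=\lfloor(1-t)n\rfloor$ such beams and one remainder. By step 2 the $m+m'$ equal beams have a common probability $q$. By (Q) the probabilities $r,r'$ of the remainders are at most $1/n$. By step 1,

$$p_1=mq+r,\qquad p=(m+m')q+r+r' .$$

Neither $p_1$ nor $p$ depends on $n$. Eliminating $q$ and letting $n\to\infty$ gives $p_1=tp$.

*4. The probabilities respect every linear relation among the projectors.* For the outputs of any one network, and real numbers $c_j$, the claim is that

$$\sum_jc_j|\xi_j\rangle\langle\xi_j|=0\quad\text{implies}\quad\sum_jc_j\,p(j,e)=0 .\tag{10}$$

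Scale the coefficients so that $|c_j|<1$. From each output with $c_j\ne0$ split off the fraction $|c_j|$. The new beam has vector $\sqrt{|c_j|}\,\xi_j$, and by steps 1 and 3 its probability is $|c_j|\,p(j,e)$.

Sort the new beams into two groups by the sign of $c_j$, adding vacuum beams until the groups have equal size. Let $A$ and $B$ be the matrices whose columns are the vectors of the positive and negative groups. The hypothesis of Eq. (10) says that $AA^\dagger=BB^\dagger$. Hence $B=AW$ for some unitary $W$, by polar decomposition.

Send the positive group through a network with transfer matrix $W^{T}$. Its output vectors then equal those of the negative group, one for one. By step 2 the two groups now have equal total probability, and by step 1 neither total has changed. This proves Eq. (10).

*5. Construction of the operators.* Send the light diverted by the taps into the following fixed reference network. Each diverted beam is divided into $2d-1$ equal parts. One part is counted directly. The others are combined with parts of the other beams, each pair of beams being combined once at relative phase $0$ and once at $\pi/2$.

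The output vectors $\zeta_l$ are proportional to $\eta_j$, $\eta_j\pm\eta_k$, and $\eta_j\pm i\eta_k$. Since the operators $|\eta_j\rangle\langle\eta_k|$ span all operators on $K$, the $|\zeta_l\rangle\langle\zeta_l|$ span the Hermitian operators. By (NS), the probabilities $q(l,e)$ at the reference outputs do not depend on what is done with the transmitted beams.

By Eq. (10), the assignment $|\zeta_l\rangle\langle\zeta_l|\mapsto q(l,e)$ extends consistently to a real linear functional on the Hermitian operators. There is therefore a unique Hermitian $M_e$ with $q(l,e)=\langle\zeta_l|M_e|\zeta_l\rangle$ for all $l$.

Now put any network on the transmitted beams, and for one of its outputs write $|\xi_j\rangle\langle\xi_j|=\sum_lc_l|\zeta_l\rangle\langle\zeta_l|$. Equation (10), applied to the whole arrangement, gives

$$p(j,e)=\sum_lc_l\,q(l,e)=\langle\xi_j|M_e|\xi_j\rangle .$$

By (NS) this remains true if the reference network is replaced by any other treatment of the diverted light. This proves Eq. (9).

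Every unit row is a row of some unitary matrix, so every vector of $K$ is proportional to some possible $\xi_j$. Since $p(j,e)\ge0$, it follows that $M_e\ge0$. Since $\sum_ep(j,e)=\|\xi_j\|^2$ by (Q), it follows that $\sum_eM_e=1$.

With counters directly on the transmitted beams, Eq. (9) gives $(1-\varepsilon)\langle\eta_i|M_e|\eta_i\rangle$. By steps 1 and 3 this is $1-\varepsilon$ times the probability without taps, which proves Eq. (8).

For the converse, ordinary quantum mechanics suffices. One prepares $\sum_i|\text{photon in beam }i\rangle|\eta_i\rangle$ and takes the tag to be the outcome of the measurement $\{M_e\}$ on the second system. This completes the proof.

Every relation between $\rho$ and $p(i,e)$ that holds in quantum mechanics therefore follows from (Q) and (NS). For example, positivity of each $\rho_e$ gives

$$|\rho_{ik}|\le\sum_e\sqrt{p(i,e)\,p(k,e)} .\tag{11}$$

For two beams, a tag value that names the path without error contributes nothing to this sum. Any other value contributes at most half of its probability. Error-free identification is thus limited to a fraction $1-V$ of the trials, and the tag constructed in Sec. II is excluded for $0<V<1$.

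For $d$ beams, let each tag value be assigned a guess of the path. Let $g_e$ and $b_e$ be the joint probabilities of tag $e$ with a right and a wrong guess, and put $g=\sum_eg_e$. Equation (11) and two uses of the Cauchy–Schwarz inequality give

$$\sum_{i,k}|\rho_{ik}|\le\sum_e\left[\sqrt{g_e}+\sqrt{(d-1)b_e}\right]^2\le\left[\sqrt g+\sqrt{(d-1)(1-g)}\right]^2 .\tag{12}$$

This is the tight relation of Bagan, Calsamiglia, Bergou, and Hillery [4], now valid for any non-signaling path detector.

The taps in Eq. (9) may be arbitrarily weak, but they cannot be omitted. Take two equally intense, mutually incoherent beams, and let the tag be two independent fair bits $(z,x)$. If the source beams go directly into a specified 50-50 splitter that joins them, assign the statistics of the state that leaves it by port $x$. In every other arrangement assign the statistics of a photon in beam $z$.

Both prescriptions satisfy (Q). Arrangements of different types are compared by (NS) only when both source beams, still untouched, lie in the first group. The second group then holds only vacuum, so (NS) is satisfied too. This tag predicts both the path and the port. The interferometer considered next does not allow this exception, because its first beam splitter is itself a tap.

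## IV. Can the empty arm switch a photon that is timed through the other arm?

Resolve the light entering the interferometer of [1] into finitely many time bins $n$, each holding one mode, and consider an interval containing one signal photon. The bins are the source beams, and the tag is the bin $h$ in which the herald is counted. Let $f(n,h)$ be the coincidence distribution measured with the interferometer removed. It is normalized to the photons that reach the interferometer, and it includes the effect of any grating or filter.

Let the long arm add a delay of $\Delta$ bins and a phase $\phi$. Two beams meet in output bin $n$: the short-arm half of input bin $n$ and the long-arm half of input bin $n-\Delta$. The other halves of these two bins go to other output bins, so they act as diverted beams with $\varepsilon=1/2$.

No other beam exchanges light with the two that meet. By (NS), the other beams may therefore be rearranged into the form required by the theorem without affecting output bin $n$. The two ports have vectors $(\eta_n\pm e^{i\phi}\eta_{n-\Delta})/2$, and Eqs. (8) and (9) give

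$$p_\pm(n,h)=\frac14\left\{f(n,h)+f(n-\Delta,h)\pm2\,\mathrm{Re}\left[e^{i\phi}\gamma(n,h)\right]\right\},\tag{13}$$

where $\gamma(n,h)=\langle\eta_n|M_h|\eta_{n-\Delta}\rangle$ does not depend on $\phi$. The theorem is applied separately for each $n$. Positivity of $M_h$ implies

$$|\gamma(n,h)|^2\le f(n,h)\,f(n-\Delta,h).\tag{14}$$

A coincidence window is any set $C$ of pairs $(n,h)$. Put $f_S=\sum_Cf(n,h)$ and $f_L=\sum_Cf(n-\Delta,h)$. These are proportional to the accepted rates with only the short arm or only the long arm open. The error in attributing accepted counts to the short arm is therefore $\delta=f_L/(f_S+f_L)$.

Summing Eq. (13) over the window shows that the accepted counts have visibility $V_C=2\left|\sum_C\gamma\right|/(f_S+f_L)$. Equation (14) and the Cauchy–Schwarz inequality give $\left|\sum_C\gamma\right|\le\sqrt{f_Sf_L}$, so that

$$V_C\le2\sqrt{\delta(1-\delta)} .\tag{15}$$

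Equality holds for a fixed herald time, a window containing only output bin $n$, and a photon with amplitudes $\sqrt{1-\delta}$ and $\sqrt\delta$ in input bins $n$ and $n-\Delta$.

This answers the question posed in [1]. If a coincidence certifies the short arm, then $\delta=0$ and the long-arm phase has no effect on the coincidences. Steering 90% of them into a chosen port requires $\delta\ge0.2$. Complete switching requires $\delta=1/2$, in which case the two arms contribute equally to the accepted counts.

The first part of that proposal asks whether a grating can supply long coherence together with sharp synchronization. Let $J$ be any block of $\Delta$ consecutive values of $n-h$, and let $F_k$ be the probability that $n-h$ lies in $J+k\Delta$. Then $F=F_0$ is the fraction of pairs synchronized to within a window as long as the arm delay.

The visibility with the herald ignored is $V=\left|\sum_{n,h}\gamma(n,h)\right|$. Applying Eq. (14) and the Cauchy–Schwarz inequality within each block gives

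$$V\le\sum_k\sqrt{F_kF_{k-1}} .\tag{16}$$

For any $r>0$, bound each term with $k\ge1$ by $(rF_{k-1}+F_k/r)/2$, and each term with $k\le0$ by $(rF_k+F_{k-1}/r)/2$. In the sum, $F_0$ receives the weight $r$ and every other $F_k$ the weight $(r+1/r)/2$. Hence $V\le r(1+F)/2+(1-F)/(2r)$. The infimum over $r$ is $\sqrt{1-F^2}$, so that

$$F^2+V^2\le1 .\tag{17}$$

This bound is also sharp. For $0<F<1$, put $r^2=(1-F)/(1+F)$ and give the photon amplitude $\sqrt F\,r^{|k|}$ at $n-h=k\Delta$. The state is normalized and has $V=2r/(1+r^2)=\sqrt{1-F^2}$. Its truncations to finitely many bins approach equality.

Thus a source that keeps 99% of its pairs within the window has a one-photon visibility below 0.15, whatever filter is used and however a photon may be attached to its wave. The visibility of 0.87 that [1] quotes from [18] is no exception. It belongs to two-photon interference, in which both photons take the short arm or both take the long arm, and their relative timing does not distinguish these alternatives.

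## V. Discussion and Conclusion

The quantum limits on path information do not require a quantum description of the path detector. They follow from the statistics of the photon alone together with the absence of signaling. The resulting set of path and tag distributions is exactly the quantum set, for every mixed state and every number of paths. For a pure state, $K$ is one-dimensional and each $M_e$ is a number, so the tag is uninformative, in agreement with [10].

The result has three limitations. First, it concerns one photon in finitely many modes. Second, (Q) is assumed for ideal networks, counters, and analyzers, including arrangements used only in the proof. A theory that denies the quantum correlations between the two parts of a divided photon escapes the theorem. It can be confronted directly through Eq. (4), in which $I_N$ is a sum of $2N$ measurable frequencies. Third, (NS) is a consequence of relativity when the groups of beams and the tag are spacelike separated. Time bins can be routed apart for this purpose. Applied to an interferometer in which successive bins share components, (NS) also assumes that those components carry no influence from one bin to another.

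The existence of empty waves is not refuted. A pilot wave theory in which the particle position stays inaccessible supplies no forbidden tag. What is excluded is an accessible record of the kind sought in [1]. This agrees with Valentini's finding that departures from equilibrium in deterministic hidden-variable theories permit signaling [19], although determinism has not been assumed here. If coincidences certifying the short arm were ever switched from the long arm, then either the quantum statistics of a single photon or the no-signaling assumption (NS) would have to be abandoned.
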